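\documentclass[letterpaper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Triple switchings and cycles in random regular graphs]{Triple switchings and sharp Poisson approximation\protect\\ for cycles in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the numbers of cycles of lengths $3,\dots,r$ in a random $d$-regular graph on $n$ vertices are from independent Poisson variables with means $(d-1)^k/2k$. The total variation distance is $O(r^{3/2}(d-1)^{r/2}/n)$ for all $n$, $d$ and $r$, improving Johnson's bound $O(\sqrt r(d-1)^{3r/2-1}/n)$. For $d\le n^{9/10}$ we find the exact order of the distance, and its asymptotic value whenever $d+r\to\infty$, including in the critical window. For fixed $d$ we also show that the counts are asymptotically independent if and only if $r(d-1)^r=o(n^2)$.

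The proof applies Stein's method to three switchings that together close a cycle, and uses a large family of commuting switchings to smooth the law of the counts.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be drawn uniformly from the simple $d$-regular graphs on $n$ labelled vertices, where $d\ge3$, and let $C_k$ count its cycles of length $k$. Put $q=d-1$ and $\lambda_k=q^k/2k$. We compare $W=(C_3,\dots,C_r)$ with a vector $Z=(Z_3,\dots,Z_r)$ of independent Poisson variables with means $\lambda_k$.

Bollob\'as \cite{Bol} and Wormald \cite{Wor} showed that $W$ converges to $Z$ in law when $d$ and $r$ are fixed. McKay, Wormald, and Wysocka \cite{MWW} allowed both to grow, subject to $q^{2r-1}=o(n)$. Johnson \cite[Theorem~11]{Joh} combined their switchings with Stein's method and proved that, for all $n$ and all $d,r\ge3$,
\begin{equation}\label{eq:johnson}
\dtv(W,Z)=O\bigl(\sqrt r\,q^{3r/2-1}/n\bigr).
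\end{equation}
As far as we know, this is the best published bound. Other work concerns convergence in law after rescaling. Normal limits for counts of fixed subgraphs appear in \cite{GW,Gao,SS}, for various ranges of growing $d$. For fixed $d$, Garmo \cite{Gar} studied long cycles and found weighted sums of Poisson variables among the limits.

We show that the distance in \eqref{eq:johnson} is governed by the number $\theta>0$ defined by
\begin{equation}\label{eq:theta}
\theta^2=\frac1{8d^2n^2}\sum_{k=3}^rk\kappa_k^2q^k,\qquad \kappa_k=(d-2)(k-5)-2.
\end{equation}
By inspection,
\begin{equation}\label{eq:thetasize}
\theta\asymp r^{3/2}q^{r/2}/n\quad\text{if }r\ne5,\qquad\qquad \theta\asymp q^2/n\quad\text{if }r=5.
\end{equation}
Our main result is Theorem~\ref{thm:main}. It states that $\dtv(W,Z)=O(\theta)$ for all $n$, $d$ and $r$. It also states that, for $d\le n^{9/10}$,
\[
\dtv(W,Z)\asymp\min(1,\theta),\qquad\text{and}\qquad \dtv(W,Z)\sim2\Phi(\theta/2)-1\quad\text{if }d+r\to\infty,
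\]
where $\Phi$ is the standard normal distribution function. The restriction on $d$ leaves ample room, since $\theta\to\infty$ once $d/n^{2/3}\to\infty$.

The error comes from the difference between $\lambda_k$ and $\E C_k$. Theorem~\ref{thm:exactmeans} gives the smaller error $O(\sqrt r\,q^{(r-1)/2}/n)$, for $r\ge4$, when the Poisson variables have the exact means. Theorem~\ref{thm:indep} shows that for fixed $d$ no product measure works in a larger range. For fixed $d$ there are thus two thresholds:
\begin{align*}
r&=2\log_qn-3\log_q\log n+O(1)&&\text{for approximation by $Z$,}\\
r&=2\log_qn-\log_q\log n+O(1)&&\text{for asymptotic independence.}
\end{align*}
By comparison, \eqref{eq:johnson} reaches about $\frac23\log_qn$.

Section~\ref{sec:prelims} collects estimates on subgraphs and computes $\E C_k$ to second order. Section~\ref{sec:poisson} proves the approximation with exact means. Section~\ref{sec:sharp} derives the sharp results from it.

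\subsection{Switchings, Stein's method, and smoothing}
The switchings in \cite{MWW,Joh} create or destroy one short cycle and leave the others alone. Once $q^{r-1}$ is much larger than $n$, a typical edge lies in many short cycles, and such switchings are no longer available. We instead join three paths into a cycle by three simple switchings, and take an alternating sum over the eight graphs obtained by performing some of them. Most side effects cancel in this sum, provided that the test function is smooth.

To reduce to smooth test functions, we bound the characteristic function of $W$ by decoupling and hypercontractivity. This technique comes from the local limit theorems of Berkowitz \cite{Ber} and of Sah, Sawhney, and Zhu \cite{SSZ} for binomial random graphs. The independent variables that it needs are supplied here by simultaneous switchings, a device used by Bauerschmidt, Knowles, and Yau \cite{BKY}.

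\section{Preliminaries}\label{sec:prelims}
We write $N=nd$, which is assumed even, and $\mu_k=\E C_k$. For a nonnegative variable $X$ we put $\bar X=X/\E X$. The falling factorial is $[x]_m$, and $a\lesssim b$ means $a=O(b)$. Except in the statements of the three theorems, we assume that $n\to\infty$, that $d\le n^{9/10}$, and that every length $\ell$ under discussion satisfies $q^\ell\le n^{O(1)}$.

We write $X\prec a$ if $\|X\|_p\le n^{o(1)}a$ for every fixed $p$. An event holds \emph{with overwhelming probability} if it fails with probability $O(n^{-A})$ for every $A$. If $X\prec a$, then $|X|\le n^\eps a$ with overwhelming probability for each $\eps>0$. The relation $\prec$ is preserved by products, conditional expectations, and maxima of $n^{O(1)}$ terms.

A \emph{switching} is an ordered pair $(ux,vy)$ of oriented edges of $G$. Its \emph{site} is the set of vertex pairs $\{ux,vy,uv,xy\}$. It is \emph{valid} if its four vertices are distinct and $uv,xy\notin G$. Performing a valid switching replaces $ux,vy$ by $uv,xy$, and its inverse is $(uv,xy)$. In terms of the adjacency matrix, the indicators of the site being in its final and initial states differ by
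\begin{equation}\label{eq:signed}
A_{uv}A_{xy}(1-A_{ux}-A_{vy})-A_{ux}A_{vy}(1-A_{uv}-A_{xy}),
\end{equation}
because the terms of degree four cancel. Our first estimate is of a standard kind; compare \cite[Theorem~3]{MWW}.

\begin{lemma}\label{lem:prob}
If $H\subseteq K_n$ has $e=O(\log n)$ edges and degrees $h_v\le d$, then
\[
\P[H\subseteq G]=\rho(H)N^{-e}\prod_v[d]_{h_v},\qquad\text{where }\rho(H)=1+O(e^2d/n).
\]
\end{lemma}
\begin{proof}
Discard isolated vertices, write $H=H'+uv$, and put $b=(d-h_u+1)(d-h_v+1)$. Count the valid switchings $(ux,vy)$ of graphs containing $H'$ that leave $H'$ intact. Each graph containing $H$ results from $N-O(d^2+e)$ of them, and each graph containing $H'$ has $b$ candidates. Hence
\[
\P[H\subseteq G\mid H'\subseteq G]\le\bigl(1+O((d+e)/n)\bigr)b/N.
\]
Apply this upper bound to graphs with up to three more edges than $H'$. It shows that an expected fraction $O((d+e)/n)$ of the candidates have $x$ or $y$ in $V(H)$, or $x=y$, or $uv\in G$, or $xy\in G$. The others are valid, so the matching lower bound holds. Now multiply over the edges of $H$.
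\end{proof}

An \emph{ear} of $H$ is a path whose ends, possibly equal, lie in $H$, and which has no edge and no other vertex in $H$. By Lemma~\ref{lem:prob}, given $H\subseteq G$, the expected number of ears of length $\ell$ with given ends is $O(q^\ell/n)$.

Let $K=K(G)\ge1$ be the least number such that, for all lengths $\ell$ under discussion, $C_\ell\le Kq^\ell$ and any two vertices are joined by at most $K(1+q^\ell/n)$ paths of length $\ell$. Here a path from a vertex to itself means a cycle through it.

\begin{lemma}\label{lem:paths}
\begin{enumerate}[(a)]
\item $K\prec1$.
\item If $q^{\ell_0}\le n$, the number of $k$-cycles in $G$ with an ear of length at most $\ell_0$ is $\prec1+q^{k+\ell_0}/n$.
\item $\Var\bar C_\ell\le\ell^{O(1)}(q^{-\ell}+d/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We encode paths in the manner of \cite{BS}. Let $c(H)$ be the dimension of the cycle space of $H$. Suppose that $H$ has at most $L=O(\log n)$ vertices and edges, that $\ell\le L$, and that $u,v\in V(H)$. At most $2^{c(H)}$ paths from $u$ to $v$ lie in $H$. Summing over the other paths $\gamma$ of length $\ell$ from $u$ to $v$, we have for any constant $A\ge1$
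\begin{equation}\label{eq:paths}
\sum_\gamma A^{c(H\cup\gamma)-c(H)}\,\P[\gamma\subseteq G\mid H\subseteq G]\le L^{O(1)}q^\ell/n.
\end{equation}
Indeed, $\gamma$ has some number $t\ge1$ of ears, and raises $c$ by at most $t$. The positions and ends of the ears can be chosen in $L^{O(t)}$ ways. Each stretch of $j$ steps inside $H$ has $O(q^j)$ choices, and each ear of length $j$ contributes $O(q^j/n)$. So the sum is at most $q^\ell\sum_{t\ge1}(L^{O(1)}/n)^t$. The corresponding sum over $\ell$-cycles disjoint from $H$ is $O(q^\ell)$.

To bound a $p$th moment, sum over $p$-tuples of objects, starting with the last and taking $H$ to be the union of the earlier ones. Each summation multiplies $A$ by a constant. This proves (a). For (b) the objects are pairs consisting of a cycle and an ear. If the cycle is disjoint from $H$, then the ear is not contained in their union, so such pairs contribute $L^{O(1)}q^{k+\ell_0}/n$. The other pairs contribute $4^{c(H)}L^{O(1)}(1+q^k/n)$.

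For (c), condition on one $\ell$-cycle. By Lemma~\ref{lem:prob} and \eqref{eq:paths}, the conditional mean of $C_\ell$ is at most $\mu_\ell(1+O(\ell^2d/n))+1+\ell^{O(1)}q^\ell/n$.
\end{proof}

Let $X_H$ be the number of injections $V(H)\to V(G)$ that send edges to edges. Isolated vertices do not affect $\bar X_H$. If $H'$ is obtained from $H$ by attaching a new leaf at $u$, then regularity gives
\begin{equation}\label{eq:leaf}
(d-h_u)X_H=X_{H'}+\sum_wX_{H+uw},
\end{equation}
where $w\ne u$ runs over the non-neighbors of $u$ in $H$ with $h_w<d$. Equivalently,
\begin{equation}\label{eq:leafbar}
\bar X_{H'}=\bar X_H+\sum_wb_w(\bar X_H-\bar X_{H+uw}),\qquad b_w=\frac{\E X_{H+uw}}{\E X_{H'}}\sim\frac{d-h_w}N.
\end{equation}

\begin{prop}\label{prop:mean}
With $\kappa_k$ as in \eqref{eq:theta}, $\ \mu_k/\lambda_k=1-k\kappa_k/2N+O(k^{O(1)}d/n^2)$.
\end{prop}
\begin{proof}
Let $\rho_k$ be the value of $\rho$ on a $k$-cycle, and let $\approx$ denote equality up to $k^{O(1)}d/n^2$. Taking expectations in \eqref{eq:leaf} gives
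$N\rho(H)=(N-d|V(H)|)\rho(H')+\sum_w(d-h_w)\rho(H+uw)$.
By Lemma~\ref{lem:prob}, for $H$ of size $O(k)$ with $e$ edges,
\[
\rho(H')\approx\rho(H)+\frac1N\Bigl(2e+\sum_{w=u\text{ or }uw\in H}(d-h_w)\Bigr).
\]
Thus a leaf changes $\rho$ by $O(k/n)$, a disjoint edge added to a $k$-cycle raises it by $(2k+d)/N$, and a path with $k+1$ edges has $\rho\approx1+(k^2-2k+2kd+d+1)/N$.

Multiply \eqref{eq:signed} by the indicator of a fixed $k$-vertex path from $u$ to $v$ that avoids $x$ and $y$. Switching is a bijection, so the product has mean zero. This gives
\[
\rho_k+\frac{2k+d}N-\frac{2q(q-1)}N\rho_k\approx1+\frac{k^2-2k+2kd+d+1}N-\frac{(q-1)^2}N\rho_k-\frac{q^2}N\rho_{k+2}.
\]
So $\delta_k=\rho_k-1-(k^2+2k(d-2))/N$ satisfies $|\delta_k|\lesssim(d/n)|\delta_{k+2}|+k^{O(1)}d/n^2$. Twenty iterations give $\delta_k\approx0$. Finally, $\mu_k=\lambda_k\rho_k[n]_k/n^k$.
\end{proof}

\section{Poisson approximation with exact means}\label{sec:poisson}
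Let $Z'=(Z'_3,\dots,Z'_r)$ have independent Poisson coordinates with means $\mu_k$.

\subsection{Stein's method background}
Let $e_k$ be the $k$th unit vector and $\Delta_kg(w)=g(w+e_k)-g(w)$. We use Barbour's generator approach \cite{Bar}.

\begin{lemma}\label{lem:stein}
Let $|h|\le2$. There are functions $g_3,\dots,g_r$ on $\mathbb N^{r-2}$ such that
\begin{equation}\label{eq:stein}
\E h(W)-\E h(Z')=\sum_{k=3}^r\mu_k\E\bigl[g_k(W)-\bar C_kg_k(W-e_k)\bigr]
\end{equation}
and
\begin{enumerate}[(a)]
\item $\|\Delta_{j_1}\cdots\Delta_{j_m}g_k\|_\infty\lesssim\mu_k^{-1/2}\|\Delta_{j_1}\cdots\Delta_{j_m}h\|_\infty$ for $0\le m\le3$;
\item $\|\Delta_jg_k\|_\infty\lesssim(\mu_j\mu_k)^{-1/2}k\log d$;
\item $|\E\Delta_j\Delta_{j'}g_k(Z')|\lesssim(\mu_j\mu_{j'}\mu_k)^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_t$ be the immigration-death semigroup with immigration rates $\mu_k$ and unit death rates. Put $g_k=-\int_0^\infty\Delta_kP_th\,dt$. Then \eqref{eq:stein} is the generator equation. We have $\Delta_jP_t=e^{-t}P_t\Delta_j$, and the immigrants alive at time $t$ form independent Poisson variables with means $\mu_ks$, where $s=1-e^{-t}$. For bounded $m$, the $m$th difference of the Poisson mass function with mean $\nu$ has $\ell^1$ norm $O(\min(1,\nu^{-m/2}))$. So (a) follows by integrating $(\mu_ks)^{-1/2}$ over $0<s<1$, and (b) by integrating $\min(1,(\mu_ks)^{-1/2})(\mu_js)^{-1/2}$. By stationarity, the expectation in (c) equals $-\frac13\E\Delta_j\Delta_{j'}\Delta_kh(Z')$.
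\end{proof}

\subsection{Counting switchings}
Fix $k\ge3$ and $s\in\{2,3\}$. From an oriented $k$-cycle $\alpha$, delete edges $u_1v_1,\dots,u_sv_s$ so as to leave $s$ paths, the \emph{arcs}, whose numbers of vertices $k_a$ equal $\lfloor k/s\rfloor$ or $\lceil k/s\rceil$. Take new vertices $x_i,y_i$. For $\xi\in\{0,1\}^s$, let $H_\xi$ consist of the arcs together with
\[
u_ix_i,\ v_iy_i\quad\text{if }\xi_i=0,\qquad\qquad u_iv_i,\ x_iy_i\quad\text{if }\xi_i=1.
\]
These four pairs form site $i$. For $\1=(1,\dots,1)$, the graph $H_\1$ is $\alpha$ together with $s$ disjoint edges. Every other $H_\xi$ is a union of disjoint paths.

A \emph{frame in state $\xi$} is an embedding of $H_\xi$ in $G$ under which the remaining pairs of the sites are non-edges. Let $Y_\xi$ count these frames. Choose a pair consisting of a graph $G_0$ and a frame of $G_0$ in state $0$, uniformly among all such pairs, and write $\E^*$ for the expectation. Let $G_\xi$ be the result of switching at the sites with $\xi_i=1$. Switching is a bijection, so $\E Y_\xi$ does not depend on $\xi$, and
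\begin{equation}\label{eq:palm}
\E^*F(G_\xi)=\E[\bar Y_\xi F(G)]
\end{equation}
for every $F$. By Lemma~\ref{lem:prob}, $\E Y_\xi=(1+O(k^2d/n))N^sq^k$. Since $\bar Y_\xi\le n^{O(1)}$, events of overwhelming probability for $G$ remain so for $G_\xi$. Put
\[
S=\sum_\xi(-1)^{s-|\xi|}\bar Y_\xi .
\]
We first show that $S$ is close to $\bar C_k-1$.

\begin{lemma}\label{lem:regression}
There are numbers $a_\ell$ and a random variable $R$ such that
\[
S=\bar C_k-1+\sum_{\ell=3}^{k+2s}a_\ell(\bar C_\ell-1)+R .
\]
Here $a_\ell=O(k/n)$ for $\ell<k$, $\,|a_\ell|\le k^{O(1)}d/n$ for $\ell\ge k$, $\,\E|R|\le k^{O(1)}d/n^2$, and $R\prec d/n^2+1/N$. If $d$ and $\ell$ are fixed and $k\to\infty$, then $a_\ell\sim(d-2)k/N$.
\end{lemma}
\begin{proof}
Expand the product of \eqref{eq:signed} over the sites and use $\E S=0$. This writes $S$ as a combination of $6^s$ variables $\bar X_H-1$. The graphs $H_\xi$ have coefficients $(-1)^{s-|\xi|}(1+O(k^2d/n))$. Every other $H$ has coefficient $O(d/n)$, and is a forest or has a single cycle, of length between $k$ and $k+2s$.

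Let $X_F^\circ=1$ if $F$ is a forest, and $X_F^\circ=\bar C_\ell$ if $F$ has a single cycle, of length $\ell$. Stripping leaves by \eqref{eq:leafbar} shows that, for such $F$ of size $O(k)$,
\begin{equation}\label{eq:strip}
\bar X_F-X^\circ_F=\sum_{F'}\beta_{F'}\bar X_{F'},\qquad c(F')\le2,\qquad \sum_{F'}|\beta_{F'}|=O(k^2/n).
\end{equation}
For the graphs with coefficient $O(d/n)$, we replace $\bar X_H$ by $X_H^\circ$ and put the difference into $R$. For each $H_\xi$, we first strip the leaves by \eqref{eq:leafbar}, and then make this replacement in the resulting terms $b_w(\bar X_F-\bar X_{F+uw})$.

For $H_\1$ all these terms become zero. For $\xi\ne\1$ they become zero unless $w$ lies on the same path as $u$, at distance $\ell-1$ say, and then they become $-b_w(\bar C_\ell-1)$. Each step has at most one such $w$ for each $\ell$. For fixed $\ell$, there are $k-O(1)$ steps having one with $h_w=2$. The signs of the states $\xi\ne\1$ sum to $-1$. This proves the claims about $a_\ell$.

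The remainder $R$ is a combination of variables $\bar X_{F}$ with $c(F)\le2$ and total absolute coefficient $k^{O(1)}d/n^2$. It remains to show that $\bar X_F\prec1+n/q^2$. Ignoring isolated vertices, each $F$ has bounded degrees and $O(1)$ vertices of degree other than two. So $\E X_F\asymp n^{v-e}q^e$ if $F$ has $v$ vertices and $e$ edges. We can build $F$ from $O(1)$ starting vertices, at most one starting cycle, pendant edges, and at most one ear, of length $j\ge2$. A starting $\ell$-cycle has at most $2\ell Kq^\ell$ images, and the ear has at most $2K(1+n/q^2)q^j/n$. Lemma~\ref{lem:paths}(a) completes the proof.
\end{proof}

For $s=3$, let $B_j$ be the number of $j$-cycles other than $\alpha$ that lie in some $G_\xi$ and use an edge of each site. Each of them lies in exactly one $G_\xi$.

\begin{lemma}\label{lem:three}
$\displaystyle \E^*B_j\le q^j\Bigl(\frac{k^{O(1)}}{q^{\lfloor2k/3\rfloor}N}+\frac{n^{o(1)}}{q^{\lfloor k/3\rfloor}N^2}+\frac{n^{o(1)}}{N^3}\Bigr)$.
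\end{lemma}
\begin{proof}
Given the position of the frame, $G_0$ has the law of $G$ conditioned on containing $H_0$ and on a further event of probability $1-O(d/n)$. A cycle counted by $B_j$ alternates between $t\ge1$ ears of $H_0$ in $G_0$ and $t$ possibly trivial paths in $H_\xi$. These paths and the lengths of the ears can be chosen in $O(k^2)^tj^{t-1}$ ways. If the paths have $f$ edges in all, the expected number of choices for the ears is $q^{j-f}O(1/n)^t$.

If $t=1$, the path contains three site edges and two whole arcs, so $f\ge\lfloor2k/3\rfloor+1$. If $t=2$, the paths contain three site edges and one whole arc, so $f\ge\lfloor k/3\rfloor+2$. In all cases $f\ge3$. Sum over $t$.
\end{proof}

To control the other side effects, we perform many switchings at once. Given $G$, sample $m$ independent uniform switchings, valid or not. A given vertex pair lies in the site of any one of them with probability at most $8/N$. Call an index \emph{free} if its switching is valid and its site is disjoint from all the other sites. Performing a free switching, and replacing it in the list by its inverse, preserves the sites and the set $I$ of free indices. These operations are commuting involutions that preserve the uniform measure on graphs with lists. We call an orbit a \emph{cube}. Given the cube, the graph is a function of a uniform $\zeta\in\{\pm1\}^I$, and $C_j$ is a multilinear polynomial in $\zeta$ of degree at most $j$. We write $\partial_J$ for the partial derivative in the variables indexed by $J$.

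Let $D_i$ and $D_{ii'}$ be the first and mixed second differences, at $\xi=0$, of the vector of cycle counts of $G_\xi$. Let $\E_G$ denote $N^{-s}q^{-k}$ times the sum over the frames of $G$ in state $0$, so that $\E^*F\le2\E\,\E_GF$ for $F\ge0$.

\begin{lemma}\label{lem:gradient}
Let $|a|=\sum_jw_j|a_j|$, where $w_j\ge0$. There is a variable $\Gamma=\Gamma(G)$ with $\|\Gamma\|_p\le n^{o(1)}\sum_jw_j\|C_j-\mu_j\|_p$ for each fixed $p\ge2$, such that
\[
\E_G|D_i|^2\le\frac{\Gamma^2}N,\qquad \E_G|D_{ii'}|^2\lesssim\frac{K^2\Gamma^2}{N^2}\prod_a\Bigl(1+\frac N{q^{k_a}}\Bigr),
\]
the product being over the arcs that join sites $i$ and $i'$. If $s=3$, then also $\E_G|D_1||D_2||D_3|\le\Gamma^3N^{-3/2}$.
\end{lemma}
\begin{proof}
We need a Bernstein--Markov inequality on the cube; see \cite{EI} for sharper results of this type. If $f$ has degree at most $j$, with $j\ge3$, and $t\in\{1,2\}$, then
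\begin{equation}\label{eq:BM}
\Bigl\|\Bigl(\sum_{|J|=t}(\partial_Jf)^2\Bigr)^{1/2}\Bigr\|_p\lesssim j^t\|f\|_p .
\end{equation}
To see this, let $\zeta'$ have conditionally independent sign coordinates with mean $z\zeta$. Bessel's inequality gives $(1-z^2)^t\sum_{|J|=t}\partial_Jf(z\zeta)^2\le\E[f(\zeta')^2\mid\zeta]$. So the $L^p(\ell^2)$-valued polynomial $z\mapsto(\partial_Jf(z\zeta))_J$ has norm at most $j^t\|f\|_p$ for $|z|\le1-j^{-2}$. By the extremal property of Chebyshev polynomials, its norm at $z=1$ exceeds this bound by at most a constant factor.

Let $D_\sigma$ be the change in the cycle counts under a uniform switching $\sigma$ of $G$, and let $D_{\sigma\sigma'}$ be the mixed difference for two independent ones. Set these to zero unless the switchings are valid with disjoint sites. Define
\[
\Gamma^2=N\,\E[|D_\sigma|^2\mid G]+N^2\,\E[|D_{\sigma\sigma'}|^2\mid G].
\]
Take $m=\lfloor N/128\rfloor$. Given one or two valid switchings in the list with disjoint sites, they are free with probability at least $1/2$. So Minkowski's inequality gives
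\[
\Gamma\lesssim\sum_jw_j\,\E\Bigl[\sum_{1\le|J|\le2}(\partial_JC_j)^2\Bigm|G\Bigr]^{1/2}.
\]
The bound on $\|\Gamma\|_p$ follows from Jensen's inequality and \eqref{eq:BM} with $f=C_j-\mu_j$.

The measure $\E_G$ is dominated by the law of $s$ independent uniform non-backtracking walks of lengths $k_a+1$. Switching $i$ is formed from end edges of two consecutive walks, so it is uniform. This gives the first bound. Restricted to paths, the law of the two end edges of walk $a$ has density $O(K(1+N/q^{k_a}))$ with respect to two independent uniform edges. This gives the second bound. The third is the inequality $\E[\phi_1(\gamma_1,\gamma_2)\phi_2(\gamma_2,\gamma_3)\phi_3(\gamma_3,\gamma_1)]\le\prod_i\|\phi_i\|_2$ for independent $\gamma_i$, which follows by applying Cauchy--Schwarz twice.
\end{proof}

Two switchings are enough to prove concentration.

\begin{prop}\label{prop:conc}
$\bar C_k-1\prec q^{-k/2}+q^{-1/2}/n+d/n^2$.
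\end{prop}
\begin{proof}
Call the right side $\psi_k$. Fix an even $p\ge4$ and $\eps>0$. Put $X=C_k-\mu_k$, $M=\|X\|_p$, and $u=n^\eps(1+q^k/N)$. If $M\le u$, then $\|\bar C_k-1\|_p\le n^{2\eps}\psi_k$. Suppose that $M>u$.

Take $s=2$, and let $D_1,D_2,D_{12}$ refer to $C_k$ alone. With overwhelming probability, $K\le n^\eps$ in all four graphs $G_\xi$, and then these differences are $O(u)$. By \eqref{eq:palm} and Taylor's theorem,
\[
|\E SX^{p-1}|\lesssim\E^*\Bigl[|D_1D_2|(|X|+u)^{p-3}+|D_{12}|(|X|+u)^{p-2};\ K\le n^\eps\Bigr]+N^{-1},
\]
with $X$ and $K$ on the right evaluated at $G_0$. By Lemma~\ref{lem:gradient} and H\"older's inequality, this is at most
\[
n^{2\eps}M^{p-1}N^{-1}\prod_{a=1}^2(1+N/q^{k_a})^{1/2}\lesssim n^{2\eps}M^{p-1}\bigl(q^{-k/2}+q^{1/2}/N\bigr).
\]
On the other hand, $\E[(\bar C_k-1)X^{p-1}]=M^p/\mu_k$. Writing $m_\ell=\|\bar C_\ell-1\|_p$ and using Lemma~\ref{lem:regression}, we obtain in both cases
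\[
m_k\le n^{o(1)}\Bigl(\psi_k+\frac1n\max_{\ell<k}m_\ell+\frac dn\max_{k\le\ell\le k+4}m_\ell\Bigr).
\]
Lemma~\ref{lem:paths}(a) gives $m_\ell\le n^{o(1)}$. Since $d/n\le n^{-1/10}$, twenty iterations give $m_k\le n^{o(1)}(q^{-k/2}+1/n)$. In particular $m_\ell\le n^{o(1)}q^{-1/2}$ for all $\ell$, and twenty more iterations give $m_k\le n^{o(1)}\psi_k$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{eq:range}
\max(q^3,q^{r-1})\le n^{2+o(1)}.
\end{equation}
Together with Proposition~\ref{prop:conc}, this implies
\begin{equation}\label{eq:inrange}
q^{(r+1)/2}\le n^{o(1)}N,\qquad\qquad \bar C_\ell-1\prec q^{-k/2}\quad\text{for }k\le r,\ \ell\ge k.
\end{equation}

\subsection{Smoothing the cycle counts}
Put $\tau=10^{-4}$ and $\Lambda=n^{\tau/1000}$. The next lemma says that a polynomial has a very small characteristic function if a well-spread family of third derivatives carries a fair share of its variance.

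\begin{lemma}\label{lem:decay}
Let $f$ be a real multilinear polynomial of bounded degree on $\{\pm1\}^I$, where $|I|\le n^2$. Let $0<t\le\pi$, and let $\Hh$ be a family of $M$ triples in $I$. Suppose that
\begin{enumerate}[(a)]
\item each $J\in\Hh$ has a sign $\eps_J$ such that $|8\partial_Jf-\eps_Jt|\le t/4$ on $\{\pm1\}^I$;
\item each index lies in at most $M^{2/3}\Lambda^{-100}$ triples, and each pair in at most $M^{1/3}\Lambda^{-100}$;
\item $Mt^2\ge\Lambda^{100}$ and $\Var f\le\Lambda Mt^2$.
\end{enumerate}
Then $|\E e^{\mathrm if}|\le\exp(-\log^3n)$ for large $n$.
\end{lemma}
\begin{proof}
We first choose three sets of variables. Define $\delta$ and $M_0$ by $M_0=\delta^3M=\Lambda^{10}/t^2$, so that $\delta\le\Lambda^{-30}$. Place each index independently into one of three disjoint sets $I_1,I_2,I_3$, with probability $\delta$ for each. Call a set of indices \emph{transversal} if it meets each $I_a$ exactly once, and \emph{heavy} if it has at least four elements in their union. The \emph{weight} of a set is the square of its coefficient in $f$. By (c), the transversal sets have expected total weight $O(\Lambda^{11})$, and the heavy sets $O(\Lambda^{-19})$.

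Given that $J\in\Hh$ is transversal, the expected numbers of other transversal members of $\Hh$ sharing one and two indices with it are $O(M_0^{2/3}\Lambda^{-100})$ and $O(M_0^{1/3}\Lambda^{-100})$. Likewise, the expected weight of the transversal sets that meet $J$ without containing it is, on average over $J$,
\[
O(M_0^{2/3}\Lambda^{-100}\Var f/M)=O(\Lambda^{-89}).
\]
The number of transversal members of $\Hh$ has mean $6M_0$ and variance $o(M_0^2)$. By the inequalities of Markov and Chebyshev, we can fix $I_1,I_2,I_3$ and a family $\Hh'\subseteq\Hh$ of transversal triples such that:
\begin{itemize}
\item $M_0\le|\Hh'|\le7M_0$;
\item the transversal sets have total weight at most $\Lambda^{12}$, and the heavy sets at most $\Lambda^{-18}$;
\item in $\Hh'$, each index has degree at most $b_1=1+M_0^{2/3}\Lambda^{-99}$, and each pair at most $b_2=1+M_0^{1/3}\Lambda^{-99}$;
\item for each $J\in\Hh'$, the transversal sets that meet $J$ without containing it have total weight at most $\Lambda^{-80}$.
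\end{itemize}
Note that $b_1b_2\lesssim M_0\Lambda^{-10}$.

Let $x,y,z$ be the variables in $I_1,I_2,I_3$, and $w$ the others. With independent copies $x',y'$, put
\[
F=f(x,y,z,w)-f(x',y,z,w)-f(x,y',z,w)+f(x',y',z,w).
\]
Two applications of Cauchy--Schwarz give $|\E e^{\mathrm if}|^4\le\E e^{\mathrm iF}$. With $\tilde x=x-x'$ and $\tilde y=y-y'$, we have
\[
F=F_0+\sum_{i\in I_3}V_iz_i+Q,\qquad V_i=\sum_{a,b}c_{abi}(w)\tilde x_a\tilde y_b .
\]
Here $F_0$ does not involve $z$, the middle sum comes from the transversal sets, and $Q$ comes from the heavy sets. For $J\in\Hh'$, the coefficient $c_J(w)$ is an average of $\partial_Jf$, so $|8c_J-\eps_Jt|\le t/4$.

Hypercontractivity \cite[Theorem~9.21]{OD} gives $\|P\|_p\le p^{\deg P/2}\|P\|_2$ for $p\ge2$. So for each $c>0$, a polynomial of bounded degree satisfies $|P|\le n^c\|P\|_2$ outside an event of probability $\exp(-n^{\Omega(1)})$. We ignore such events below. Let $I'$ be the set of indices of $I_3$ covered by $\Hh'$. For $i\in I'$, one triple of $\Hh'$ through $i$ contributes at most $5\pi/8$ to $|V_i|$, and the rest of $V_i$ has $L^2$ norm $O(\Lambda^{-40})$. Hence $|V_i|\le2$.

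For a lower bound, put $U_i=\sum_{\{a,b,i\}\in\Hh'}\eps_{abi}\tilde x_a\tilde y_b$ and $\Psi=\sum_iU_iV_i$. Then $\E[\Psi\mid w]\ge3M_0t/8$. The variables $\tilde x_a\tilde x_{a'}-2\cdot1_{a=a'}$ are centered, and orthogonal for distinct unordered pairs; the same holds for $\tilde y$. Extending $\eps$ by zero outside $\Hh'$, we get
\[
\Var(\Psi\mid w)\lesssim\sum_{a,b,a',b'}\Bigl(\sum_i\eps_{abi}c_{a'b'i}\Bigr)^2+\sum_{b,b'}\Bigl(\sum_{a,i}\eps_{abi}c_{ab'i}\Bigr)^2+\sum_{a,a'}\Bigl(\sum_{b,i}\eps_{abi}c_{a'bi}\Bigr)^2 .
\]
Viewed as a matrix with one index against the other two, $\eps$ has operator norm at most $\sqrt{b_1b_2}$, by Schur's test. So each sum is at most $b_1b_2\sum c_{abi}^2$, and $\E\Var(\Psi\mid w)\lesssim M_0\Lambda^2$. Since $M_0t=\sqrt{M_0}\Lambda^5$, we have $\Psi\ge M_0t/4$. Also $\sum_iU_i^2\le\Lambda M_0$. By Cauchy--Schwarz, $\sum_{i\in I'}V_i^2\ge\Lambda^9/16$.

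Finally, let $L=\lceil5\log^3n\rceil$ and replace $e^{\mathrm iQ}$ by its Taylor polynomial of degree $L-1$. The expected error is at most $\E|Q|^L\le e^{-L}$. As a polynomial in $z$, the replacement has degree $O(L)$ and total absolute coefficient $n^{O(L)}$. Since $|\cos v|\le e^{-v^2/10}$ for $|v|\le2$, each of its monomials $z_R$ satisfies
\[
\bigl|\E_z z_Re^{\mathrm i\sum V_iz_i}\bigr|\le\prod_{i\in I'\setminus R}|\cos V_i|\le\exp\bigl(-\Lambda^9/160+O(L)\bigr).
\]
Thus $\E e^{\mathrm iF}\le2e^{-L}$.
\end{proof}

\begin{prop}\label{prop:smooth}
Assume \eqref{eq:range}. There is an event $\mathcal G$ of probability $1-O(n^{-2})$ such that $|\E[e^{\mathrm i\omega\cdot W};\mathcal G]|\le\exp(-\log^3n)$ for all $\omega\in[-\pi,\pi]^{r-2}$ with $\max_k|\omega_k|q^{k/2}\ge n^\tau$.
\end{prop}
\begin{proof}
Form a cube with $m=\lfloor N\Lambda^{-1/4}\rfloor$, and put $\varrho=m/N$. Let $\ell_0$ be the largest integer with $q^{\ell_0}\le n/\Lambda^2$, and let $L=\max(r,\ell_0)$. We show that with probability $1-O(n^{-2})$ the cube is such that Lemma~\ref{lem:decay} applies to $f=\omega\cdot W$ for all these $\omega$. This is the event $\mathcal G$.

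\emph{Paths in the cube.} For a large constant $s_0$, the probability that some path of $G$ of length at most $L$ uses $s_0$ free sites is at most $LNq^L(8L\varrho)^{s_0}\le n^{-3}$. A path that uses exactly $s_0$ free sites and is present in one state of the cube is present in a fraction $2^{-s_0}$ of the states. So with probability $1-O(n^{-3})$, no path or cycle of length at most $L$, in any state, uses more than $s_0$ free sites.

In that case $f$ has degree at most $s_0$, and each path count in each state is at most $2^{s_0}$ times its average over the cube. By Lemma~\ref{lem:paths}(a), we may therefore assume that in every state any two vertices are joined by at most $\Lambda(1+q^\ell/n)$ paths of length $\ell\le L$. By \eqref{eq:inrange}, we may also assume that each $C_j$ has variance at most $\Lambda^{1/10}q^j$ on the cube.

\emph{Marked cycles.} Consider $k\le r$ with $\pi q^{k/2}\ge n^\tau$, so that $q^k\ge\Lambda^{1999}$, and take $s=3$. With overwhelming probability there are $(1+o(1))q^k$ embeddings of $\alpha$ in $G$, and at most $b=\Lambda^2q^{k/2}$ of them contain any given edge. Call an embedding \emph{marked} if the list contains three free switchings $(u_iv_i,x_iy_i)$ that extend it to a frame in state $\1$, and no other site contains one of its edges. Given $G$, each embedding is marked with probability $(1+o(1))\varrho^3$.

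Inserting a switching into the list changes the status of an embedding only if the new site contains an edge of the embedding or a pair from one of its three sites. The new site meets at most four free sites. So the number of embeddings affected is $O(b)$, and its mean is $O(kq^k/N)$. The Doob martingale of the number of marked embeddings thus has increments $O(b)$ and total conditional variance $O(kbq^k)$. By Freedman's inequality \cite{Fre}, a deviation $x$ has probability at most $2\exp(-\Omega(x^2/(kbq^k+bx)))$. Hence with overwhelming probability the number is within $q^{4k/5}$ of its conditional mean, and so equals $(1+o(1))\varrho^3q^k$.

Call an ear of a frame \emph{short} if it has distinct ends and length at most $\ell_0$. Let $X$ count the marked embeddings whose frame has a short ear in $G$. Ears with both ends on $\alpha$ are covered by Lemma~\ref{lem:paths}(b). An ear from $x_i$ to $y_i$ puts the uniform edge $x_iy_i$ on a cycle of length at most $\ell_0+1$. Any other ear puts a uniform vertex $x_i$ or $y_i$ within distance $\ell_0$ of the rest of the frame. Given $G$, these two events have probability $\prec\Lambda^{-2}$. So $\E[X\mid G]\prec q^k/\Lambda^2$, and the same martingale argument gives $X\prec q^k/\Lambda^2$.

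If the frame of a marked embedding has a short ear in some state of the cube, then it is counted by $X$ in a fraction at least $2^{-s_0-3}$ of the states. The average of $X$ over the cube is also $\prec q^k/\Lambda^2$. So with overwhelming probability, $(1+o(1))\varrho^3q^k$ marked embeddings have no short ear in any state. Let $\Hh$ be the family of their triples of indices.

\emph{Checking the hypotheses.} Fix one of these embeddings and all coordinates outside its triple $J$. Repeat the count of Lemma~\ref{lem:three}, now with at most $2\Lambda^3q^\ell/n$ choices for each ear of length $\ell$. Using \eqref{eq:inrange}, we obtain
\begin{equation}\label{eq:isolated}
\sum_{j\le r}q^{(k-j)/2}B_j\le\Lambda^{11}\bigl(q^{(k-1)/2-\lfloor2k/3\rfloor}+q^{-\lfloor k/3\rfloor}+N^{-1}\bigr)\le\Lambda^{12}q^{-k/9}<\tfrac14 .
\end{equation}
Given $\omega$, choose $k$ to maximize $|\omega_k|q^{k/2}$, and put $t=|\omega_k|$. Only cycles that use all three sites contribute to $8\partial_Jf$. The cycle $\alpha$ contributes $\pm t$, with a fixed sign, and by \eqref{eq:isolated} the others contribute at most $t/4$. This is hypothesis (a).

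By \eqref{eq:isolated} we also have $B_k=0$, so each triple comes from at most $2k$ embeddings. Hence $M\ge q^k\Lambda^{-4/5}$. Since $\Var f\le r^2\Lambda^{1/10}t^2q^k$, hypothesis (c) holds. Finally, an index lies in at most $b$ triples, and a pair of indices lies in at most
\[
O(\Lambda^2)\max_a\,(1+q^{k_a}/N)(1+q^{k-k_a}/N)\le\Lambda^3q^{2k/9}
\]
triples, by \eqref{eq:inrange}. As $q^k\ge\Lambda^{1999}$, this gives hypothesis (b).
\end{proof}

\subsection{Applying Stein's method}
\begin{prop}\label{prop:main}
Assume \eqref{eq:range}. Then $\dtv(W,Z')\lesssim\Ee$, where
\[
\Ee=\frac{\sqrt r\,q^{r/2-1}\log d}n+\frac{q^{1+r/10}}n+\frac{r^{O(1)}q^{r/2+1}}{n^2}.
\]
\end{prop}
\begin{proof}
Let $|h|\le2$, and consider the $k$th term of \eqref{eq:stein}, with $g=g_k$ and $s=3$. Let $W_\xi$ be the vector of cycle counts of $G_\xi$, leaving out $\alpha$ when $\xi=\1$. Put $\Xi_k=\sum_\xi(-1)^{3-|\xi|}g(W_\xi)$. By \eqref{eq:palm},
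\[
\E^*\Xi_k=\E\bigl[Sg(W)-\bar Y_\1\Delta_kg(W-e_k)\bigr].
\]
Replacing $S$ by $\bar C_k-1$ and $\bar Y_\1$ by $\bar C_k$ turns the right side into $\E[\bar C_kg(W-e_k)-g(W)]$. So by Lemma~\ref{lem:stein},
\begin{equation}\label{eq:threeterms}
|\E h(W)-\E h(Z')|\lesssim\sum_k\Bigl(\mu_k|\E^*\Xi_k|+\sqrt{\mu_k}\,\E|S-\bar C_k+1|+k\log d\,\E|\bar Y_\1-\bar C_k|\Bigr).
\end{equation}

We have $Y_\1=2kC_kN^3(1+O((d+k)/n))$ for every graph, so the third terms sum to $O(\Ee)$. For the second terms we use Lemma~\ref{lem:regression} and the two bounds
\[
\sum_{\ell<k}\E|\bar C_\ell-1|\lesssim q^{-1},\qquad\qquad \E|\bar C_\ell-1|\lesssim q^{r/20-k/2}\quad(k\le\ell\le k+6).
\]
The first follows from Lemma~\ref{lem:paths}(c) if $d\le n^{1/4}$, and from \eqref{eq:inrange} otherwise. The second follows from Lemma~\ref{lem:paths}(c) if $q^r\le n^{1/100}$, and from \eqref{eq:inrange} otherwise. So the second terms also sum to $O(\Ee)$.

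It remains to treat $\Xi_k$. Since $\sum_kk^{O(1)}q^{k/2-\lfloor2k/3\rfloor}=O(1)$, Lemmas~\ref{lem:stein}(b) and~\ref{lem:three} and \eqref{eq:inrange} give
\begin{equation}\label{eq:Bterm}
\sum_k\mu_k\sum_j\|\Delta_jg_k\|_\infty\,\E^*B_j\lesssim\frac{\sqrt r\,q^{r/2}\log d}N\le\Ee .
\end{equation}
Choose a set $A$ in the support of $W$ with $\dtv(W,Z')=\P[W\in A]-\P[Z'\in A]$.

\emph{Case 1: $q^r\le n^{1/100}$.} Take $h=1_A$. By \eqref{eq:Bterm}, we may leave the cycles counted by the $B_j$ out of every $W_\xi$. Then $\Xi_k=0$ unless each site is used by some remaining cycle. Consider the ears of $H_0$ in $G_0$ with distinct ends and length at most $r$. The expected number of pairs of them is at most $r^{O(1)}q^{2r}/n^2$. If there are no such ears, then $\Xi_k=0$.

Suppose there is exactly one, $\gamma$, of length $\ell$. A remaining cycle through a site consists of $\gamma$ and a path in some $H_\xi$. If $\gamma$ has an end off $\alpha$, or has both ends on one arc, then at most one such path fails to use all three sites, so $\Xi_k=0$. Otherwise $\gamma$ joins two arcs and forms two cycles with $\alpha$, of lengths $j$ and $j'$ with $j+j'=k+2\ell$. One cycle uses one site, and the other uses the remaining two. So $\Xi_k=\Delta_j\Delta_{j'}g(W_0)$ if $j,j'\le r$, and $\Xi_k=0$ if not.

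There are $O(r^3)$ choices for the ends and the length of such an ear. For each of them $F=H_0\cup\gamma$ is a forest, and the contribution to $\E^*\Xi_k$ is
\[
\frac{\E X_F}{\E Y_0}\,\E\bigl[\bar X_F\Delta_j\Delta_{j'}g(W)\bigr]+O\bigl(r^{O(1)}q^{2r}/n^2\bigr).
\]
The error term accounts for additional ears and for the non-edge conditions in a frame. Here $\E X_F/\E Y_0=O(q^\ell/n)$, and $\E|\bar X_F-1|=O(r^2/n)$ by \eqref{eq:leafbar}. Johnson's bound \eqref{eq:johnson} and Proposition~\ref{prop:mean} give $\dtv(W,Z')=O(q^{2r}/n)$. So by Lemma~\ref{lem:stein}(c), the expectation in the display is at most $r^{O(1)}(q^{-k-\ell}+q^{2r}/n)$ in absolute value. These terms contribute at most $r^{O(1)}(1/n+q^{4r}/n^2)\lesssim\Ee$ to \eqref{eq:threeterms}.

\emph{Case 2: $q^r>n^{1/100}$.} We first smooth $1_A$. For each $j$ put $a=n^\tau q^{-j/2}$ and $b=ra$. If $a+2b\le1$, let $\chi_j$ be the de la Vall\'ee Poussin kernel on $\mathbb Z$ with Fourier transform $(2b)^{-1}1_{[-a-b,a+b]}*1_{[-b,b]}$. Otherwise let $\chi_j$ be the unit mass at $0$. By Cauchy--Schwarz and Parseval, $\|\chi_j\|_1\le(1+1/r)^{1/2}$. So $h=1_A*\bigotimes_j\chi_j$ satisfies $|h|\le2$.

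The Fourier transform of $h-1_A$ vanishes when $\max_j|\omega_j|q^{j/2}\le n^\tau$, and it is bounded by $|A|\le\exp(O(\log^2n))$. By Proposition~\ref{prop:smooth}, $\E h(W)=\P[W\in A]+O(n^{-2})$. The same holds for $Z'$, by the formula for its characteristic function.

Put $T=n^{2\tau}$, and call $j$ \emph{large} if $q^{j/2}>T$. Bernstein's inequality for large $j$, and the trivial bound for the others, give $\|\Delta_{j_1}\cdots\Delta_{j_m}h\|_\infty\lesssim\prod_iTq^{-j_i/2}$ for $m\le3$. Extend $g$ to $\mathbb Z^{r-2}$ by replacing negative coordinates with $0$. Lemma~\ref{lem:stein}(b) remains true. By Lemma~\ref{lem:stein}(a),
\begin{equation}\label{eq:gsmooth}
|\Delta_{j_1}\cdots\Delta_{j_m}g(w)|\lesssim\mu_k^{-1/2}\prod_iTq^{-j_i/2}\qquad(m\le3)
\end{equation}
whenever the large coordinates of $w$ are nonnegative.

The vector $\widetilde W_\xi=W_0+\sum_i\xi_iD_i+\sum_{i<i'}\xi_i\xi_{i'}D_{ii'}$ equals $W_\xi$ for $\xi\ne\1$. At $\xi=\1$ their $j$th coordinates differ by at most $B_j$. By \eqref{eq:Bterm}, we may replace $\Xi_k$ by $\widetilde\Xi_k=\sum_\xi(-1)^{3-|\xi|}g(\widetilde W_\xi)$. With overwhelming probability, each large coordinate $j$ of $W_0$ is at least $\mu_j/2$, while those of the $D_i$ and $D_{ii'}$ are at most $n^\tau(1+q^j/N)=o(\mu_j)$. Then \eqref{eq:gsmooth} holds at all the points we need.

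Put $|a|=\sum_jq^{-j/2}|a_j|$. Without the terms $D_{ii'}$, the sum $\widetilde\Xi_k$ would be a third difference of $g$ in the directions $D_1,D_2,D_3$. Inserting $D_{12}$, $D_{13}$ and $D_{23}$ in turn adds three second differences. Breaking all these into unit steps, we find
\[
|\widetilde\Xi_k|\lesssim\frac{T^3}{\sqrt{\mu_k}}\Bigl(|D_1||D_2||D_3|+|D_{12}||D_3|+|D_{13}||D_2+D_{12}|+|D_{23}||D_1+D_{12}+D_{13}|\Bigr).
\]
In Lemma~\ref{lem:gradient} we now have $\Gamma\prec1$, by \eqref{eq:inrange}, and $k_a\ge k/5$. So the bracket has expectation at most $n^{o(1)}(N^{-3/2}+q^{-k/10}/N)$. Therefore
\[
\sum_k\mu_k\E^*|\widetilde\Xi_k|\le n^{o(1)}T^3\bigl(N^{-1/2}+q^{-r/10}\bigr)\frac{q^{r/2}}N\lesssim\Ee,
\]
because $T^3=n^{6\tau}$ and $q^{r/10}>n^{10\tau}$.
\end{proof}

\begin{thm}\label{thm:exactmeans}
There is an absolute constant $c$ such that for all $n$, all $d\ge3$ and all $r\ge4$,
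\[
\dtv(W,Z')\le\frac{c\sqrt r\,(d-1)^{(r-1)/2}}n .
\]
\end{thm}
\begin{proof}
It is enough to prove this along sequences with $n\to\infty$. We may assume $q^{r-1}\le n^2$, since otherwise the bound is trivial. Then \eqref{eq:range} holds, and each term of $\Ee$ is $O(\sqrt r\,q^{(r-1)/2}/n)$. For the last term, use $r^{O(1)}q^{3/2}/n\le r^{O(1)}q^{(4-r)/2}=O(1)$.
\end{proof}

\section{The exact error and the two thresholds}\label{sec:sharp}
We return to the classical means $\lambda_k$. The first step is to compare the two Poisson vectors.

\begin{lemma}\label{lem:poissons}
Assume \eqref{eq:range}. Then $\dtv(Z',Z)\lesssim\theta$. If also $d+r\to\infty$, then $\dtv(Z',Z)\sim2\Phi(\theta/2)-1$.
\end{lemma}
\begin{proof}
Put $\eps_k=\mu_k/\lambda_k-1$ and $\sigma^2=\sum_k\eps_k^2\lambda_k$. By Proposition~\ref{prop:mean} and \eqref{eq:thetasize}, $\sigma\sim\theta$ and $\max_k|\eps_k|\lesssim r^2/n$. The likelihood ratio $L=\prod_k(1+\eps_k)^{Z_k}e^{-\eps_k\lambda_k}$ has variance $e^{\sigma^2}-1$, which gives the first claim.

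Let $d+r\to\infty$ and $U=\sum_k\eps_k(Z_k-\lambda_k)$. Then $\max_k|\eps_k|=o(\theta)$, so $U/\theta$ is asymptotically standard normal. We may assume that $\theta$ has a limit in $[0,\infty]$. If the limit is $0$, then $\E(L-1-U)^2=e^{\sigma^2}-1-\sigma^2=O(\theta^4)$, so $\frac12\E|L-1|\sim\theta/\sqrt{2\pi}$, as required. If it is positive and finite, then $\log L-U+\theta^2/2\to0$ in probability, so $\E(1-L)_+=2\Phi(\theta/2)-1+o(1)$. If it is infinite, then replacing $Z$ by $Z'$ shifts the mean of $U$ by $\sigma^2$ and leaves its variance $O(\sigma^2)$, so the distance tends to $1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $W=(C_3,\dots,C_r)$ be the cycle counts of a random $d$-regular graph on $n$ vertices, where $d,r\ge3$. Let $Z$ have independent Poisson coordinates with means $(d-1)^k/2k$, and define $\theta$ by \eqref{eq:theta}. There are absolute constants $c_1,c_2,c_3>0$ for which the following hold.
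\begin{enumerate}[(a)]
\item For all $n$, $d$ and $r$,
\[
\dtv(W,Z)\le c_1\theta\le\frac{c_2r^{3/2}(d-1)^{r/2}}n .
\]
\item If $d\le n^{9/10}$, then $\dtv(W,Z)\ge c_3\min(1,\theta)$.
\item If $d\le n^{9/10}$, $n\to\infty$ and $d+r\to\infty$, then $\dtv(W,Z)\sim2\Phi(\theta/2)-1$.
\end{enumerate}
\end{thm}
\begin{proof}
Bounded $n$ can be absorbed into the constants. So we consider sequences with $n\to\infty$, and pass to subsequences freely.

Suppose first that $\theta$ is bounded. By \eqref{eq:thetasize}, condition \eqref{eq:range} holds and $\Ee=O(\theta)$, with $\Ee=o(\theta)$ if $d+r\to\infty$. Proposition~\ref{prop:main} and Lemma~\ref{lem:poissons} give (a) and (c).

Suppose next that $\theta\to\infty$. Then (a) is trivial, and for (c) we must show that the distance tends to $1$. Note that the distance increases with $r$. If $d=n^{o(1)}$, replace $r$ by the least value for which $\theta$ exceeds a large constant $A$. Then $r\to\infty$ and $r^{3/2}q^{(r-1)/2}=O(n)$. By Theorem~\ref{thm:exactmeans} and Lemma~\ref{lem:poissons}, the distance is at least $2\Phi(A/2)-1-o(1)$, and $A$ is arbitrary.

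Otherwise $d=n^{a+o(1)}$ with $a>0$. Suppose that some fixed $k\le r$ with $k\ne5$ has $ak>2$. Then $\bar C_k-1$ is $o(1/n)$ in probability, by Proposition~\ref{prop:conc}, and so is $Z_k/\lambda_k-1$. But $\mu_k/\lambda_k-1\sim k(5-k)/2n$, so the distance tends to $1$. If there is no such $k$, then $ar\le2$, or else $r=5$ and $a\le1/2$. In both cases \eqref{eq:range} holds and $\Ee\to0$, so Proposition~\ref{prop:main} and Lemma~\ref{lem:poissons} apply. This completes (a) and (c).

Part (b) follows from (c) unless $d$ and $r$ are fixed. In that case it suffices to show that $\dtv(C_3,Z_3)\gtrsim1/n$. We claim that for some constant $A$,
\[
|\E[C_3]_m-\lambda_3^m|\le A^m/n\qquad\text{for }m\le\log n.
\]
Tuples of disjoint triangles contribute $\lambda_3^m(1+O(m^2/n))$, by Lemma~\ref{lem:prob}. In any other tuple, some number $t\ge1$ of the triangles meet the union of their predecessors without lying in it. Since $d$ is fixed, only $O(t)$ triangles lie in the union of their predecessors. By \eqref{eq:paths}, these tuples contribute at most $O(1)^m\sum_{t\ge1}(m^{O(1)}/n)^t$, which proves the claim.

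Now apply the Bonferroni inequalities, truncated at the factorial moment of order $\lfloor\log n\rfloor$, and use that moment to bound the upper tail. For fixed $w_0$ we get
\[
\sum_{w>w_0}w\,\bigl|\P[C_3=w]-\P[Z_3=w]\bigr|\le\frac{e^A}n\sum_{w>w_0}\frac{wA^w}{w!}+o(1/n).
\]
By Proposition~\ref{prop:mean}, $\mu_3-\lambda_3\sim3q\lambda_3/N$. For large $w_0$, the values $w\le w_0$ therefore account for at least half of this difference, and $\dtv(C_3,Z_3)\gtrsim1/n$.
\end{proof}

Theorem~\ref{thm:exactmeans} shows that correcting the means extends the range of the approximation. For fixed $d$ nothing more can be gained, because the shortest cycles then begin to influence the number of long ones. The weighted sum of Poisson variables in the next proof is of the kind found by Garmo \cite{Gar}.

\begin{thm}\label{thm:indep}
Fix $d\ge3$ and let $r=r(n)\ge3$. The total variation distance from the law of $W$ to the set of product measures tends to $0$ if and only if $r(d-1)^r=o(n^2)$. It tends to $1$ if $r(d-1)^r/n^2\to\infty$.
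\end{thm}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:exactmeans}. For the other claims, pass to a subsequence and choose $k\le r$ with $kq^k\gtrsim n^2$ and $q^k\le n^3$. For the last claim, choose it so that $kq^k/n^2\to\infty$.

Take $s=3$ in Lemma~\ref{lem:regression}. Interpolating between its bounds on $\|R\|_1$ and $\|R\|_3$ gives $\|R\|_2=o(1/n)$. By \eqref{eq:palm} and Lemma~\ref{lem:three},
\begin{equation}\label{eq:cov}
\E[S\bar C_\ell]=\frac{1_{\ell=k}+O(\E^*B_\ell)}{\mu_\ell}=\frac{1_{\ell=k}}{\mu_k}+O(n^{-7/3+o(1)}).
\end{equation}
Multiplying the expansion of $S$ by $S$ and taking expectations, we conclude that $\|S\|_2\lesssim\mu_k^{-1/2}+o(1/n)$. Put
\[
U=\frac N{(d-2)k}(\bar C_k-1),\qquad V=\sum_{\ell=3}^{k-1}(\bar C_\ell-1).
\]
By Lemmas~\ref{lem:regression} and~\ref{lem:paths}(c), $U+V-NS/((d-2)k)\to0$ in $L^2$. Hence
\begin{equation}\label{eq:UV}
\|U+V\|_2\lesssim\frac n{\sqrt{kq^k}}+o(1),\qquad \E[(U+V)(\bar C_3-1)]\to0,
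\end{equation}
the second statement by \eqref{eq:cov}. By Lemma~\ref{lem:paths}(c) and \eqref{eq:johnson}, $V$ is bounded in $L^2$ and converges in law to $V_\infty=\sum_{\ell\ge3}(Z_\ell/\lambda_\ell-1)$, jointly with $C_3\to Z_3$. The variable $C_3$ has bounded moments, by \eqref{eq:paths}. So $U(\bar C_3-1)$ is uniformly integrable, and its mean tends to $-1/\lambda_3$. Thus $U$ and $C_3$ are not asymptotically independent, which proves necessity.

Suppose now that $kq^k/n^2\to\infty$, so that $U+V\to0$ by \eqref{eq:UV}. The law of $V_\infty$ has no atoms, since the largest atom of its $\ell$th summand tends to $0$. Divide the line into $m$ intervals of equal probability for $V_\infty$. The event that $-U$ and $V$ both lie in the $i$th interval has probability $1/m+o(1)$. Under a product measure it has probability $p_ip_i'$, where $\sum p_i=\sum p_i'=1$. So the distance to any product measure is at least
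\[
1-\sum_i\min(1/m,p_ip_i')-o(1)\ge1-\sum_i\sqrt{p_ip_i'/m}-o(1)\ge1-m^{-1/2}-o(1),
\]
and $m$ is arbitrary.
\end{proof}

\begin{rmk}
For fixed $d$ and $r\to\infty$, we have $\theta^2\sim(d-2)r^3(d-1)^{r+1}/8d^2n^2$. For fixed $r\ne5$ and $d\to\infty$, we have $\theta\sim|r-5|\sqrt{r/8}\,d^{r/2}/n$, so the critical degree has order $n^{2/r}$. For $r=5$ the leading correction to $\E C_5$ cancels, and the critical degree has order $n^{1/2}$, as it does for $r=4$. We have not proved the lower bound of Theorem~\ref{thm:main} for $d>n^{9/10}$, nor located the threshold for independence when $d$ grows.
\end{rmk}

\end{document}
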